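\documentclass[10pt,a4paper]{article}
\usepackage{amsmath,amssymb}
\numberwithin{equation}{section}
\newtheorem{thm}{Theorem}[section]
\newtheorem{lem}[thm]{Lemma}
\newtheorem{prop}[thm]{Proposition}
\newenvironment{prf}{\noindent{\it Proof} \ }{\hfill$\Box$\medskip}
\newcommand{\beq}{\begin{equation}}
\newcommand{\eeq}{\end{equation}}
\newcommand{\p}{\partial}
\newcommand{\ve}{\varepsilon}
\newcommand{\al}{\alpha}
\newcommand{\vp}{\varphi}
\newcommand{\CC}{\mathbb{C}}
\newcommand{\A}{\mathcal{A}}
\newcommand{\C}{\mathcal{C}}
\newcommand{\F}{\mathcal{F}}
\newcommand{\G}{\mathcal{G}}
\newcommand{\OO}{\mathcal{O}}
\DeclareMathOperator{\Res}{Res}
\DeclareMathOperator{\Aut}{Aut}

\begin{document}

\title{Symmetries of the WDVV Equations and\\ Fourier Transforms of Tau Functions}
\author{Claude}
\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
We show that every Schlesinger symmetry of a semisimple solution of the WDVV equations acts on the full genera tau functions as a formal Fourier transform in finitely many times. In particular, after a choice of calibrations, such a transform relates any two semisimple Frobenius manifolds with the same Stokes matrix. For Dubrovin's inversion symmetry the transform is taken in the spatial variable, and the result extends to cohomological field theories that are neither semisimple nor homogeneous. We deduce the conjecture of Liu, Xu and Zhang on the inversion symmetry, with a closed formula in every genus.
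\end{abstract}

\section{Introduction}

Let $V$ be a complex vector space with basis $e_1,\dots,e_n$. The Witten--Dijkgraaf--Verlinde--Verlinde (WDVV) equations of 2d topological field theory impose the following conditions on a function $F$ of $v=v^\al e_\al$:
\begin{enumerate}
\item For a constant vector $e$, the matrix $\eta_{\al\beta}=\p_e\p_\al\p_\beta F$ is constant and nondegenerate.
\item The product defined by $\eta(e_\al\cdot e_\beta,e_\gamma)=\p_\al\p_\beta\p_\gamma F$ is associative.
\end{enumerate}
We speak of a Frobenius manifold if, in addition, $\p_EF=(3-d)F$ up to quadratic terms for an affine vector field $E$ with $[e,E]=e$. A solution $F$ determines an integrable hierarchy of hydrodynamic type, the principal hierarchy \cite{D1}. If the product is semisimple, this hierarchy has a \emph{topological deformation}, whose tau functions contain the free energies of all genera \cite{DZ,G1,BPS}.

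Dubrovin \cite[Appendix B]{D1} found two types of symmetries of these equations, both of which preserve the matrix $\eta_{\al\beta}$.
\begin{enumerate}
\item A type-1 symmetry keeps the Hessian of $F$ and takes $\hat v^\al=\eta^{\al\gamma}\p_\gamma\p_\kappa F$ as the new coordinates.
\item The type-2 symmetry, or inversion, is defined for $e=e_1$ and $\eta_{\al\beta}=\delta_{\al+\beta,n+1}$ by
\beq\label{inv}
\begin{gathered}
\hat v^1=\frac{\eta(v,v)}{2v^n},\qquad \hat v^i=\frac{v^i}{v^n}\quad(1<i<n),\qquad \hat v^n=-\frac1{v^n},\\
\hat F=(v^n)^{-2}\Big(F-\tfrac12v^1\eta(v,v)\Big).
\end{gathered}
\eeq
\end{enumerate}

Xu and Zhang \cite{XZ}, whose signs differ slightly from \eqref{inv}, showed that both types act on the principal hierarchy by reciprocal transformations. The genus zero tau function is unchanged under the first type and undergoes a Legendre transformation under the second. For the first type, Yang \cite{Y} extended the identity of tau functions to all genera; see also \cite{LWZ,LQZ}.

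For the second type less is known. Liu, Xu and Zhang \cite{LXZ} showed, as predicted in \cite{XZ}, that the two topological deformations agree after a reciprocal transformation and some Miura type transformation. The Legendre transform of $\log\tau$ differs from $\log\hat\tau$ already in genus one. They conjectured that in every higher genus the difference is a differential polynomial in the single function $\hat w^n=\ve^2\p_{\hat x}^2\log\hat\tau$, and that this polynomial does not depend on $F$. Dunin-Barkowski, Shadrin and Spitz \cite{DSS} then identified the element of the Givental group that performs the inversion; see also \cite{Ba}.

In this paper we find the exact transformation rule in all genera, for the whole family of Schlesinger symmetries. Each of them singles out finitely many times $y^1,\dots,y^N$, and the two types above have $N=0$ and $N=1$. Denote the remaining times by $s$. Our results are the following.
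\begin{enumerate}
\item In the semisimple case the tau functions of the topological deformations are related by the formal Fourier transform
\beq\label{fourier}
\hat\tau(\xi,s)=\int e^{-\xi_iy^i/\ve^2}\,\tau(y,s)\,d^Ny
\eeq
(Theorem \ref{main}). The deformed hierarchies are related by a reciprocal transformation and an explicit Miura type transformation (Theorem \ref{miura}).
\item The conjecture of \cite{LXZ} is true, and its universal polynomials are sums over graphs without bridges (Theorem \ref{lxz}). For the inversion, \eqref{fourier} holds for arbitrary cohomological field theories with $\eta(e,e)=0$ (Theorem \ref{cohft}).
\item Any two semisimple Frobenius manifolds with the same Stokes matrix have, for suitable calibrations, tau functions related by \eqref{fourier} (Theorem \ref{stokes}).
\end{enumerate}
The transformation rules of \cite{XZ} are the leading terms of \eqref{fourier} for $N=0,1$.

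We use Givental's formalism \cite{G1,G2}. The idea that a change of polarization acts on a partition function by a Fourier transform, or by a Feynman rule, comes from \cite{W,ABK}, and it was developed for general opposite subspaces by Coates and Iritani \cite{CI}. The main step here is Lemma \ref{propagator}, which identifies the propagator of a Schlesinger symmetry with the inverse of a finite block of the Hessian of the genus zero free energy.

Sec.~\ref{s2} collects the known facts that we need. Secs.~\ref{s3} and \ref{s4} treat the Schlesinger symmetries in genus zero and in all genera. Sec.~\ref{s5} is devoted to the inversion and Sec.~\ref{s6} to Stokes matrices. We end with some open questions.

\section{The principal hierarchy and its topological deformation}\label{s2}

We call a matrix series $A(z)$ \emph{symplectic} if $A^*(-z)A(z)=1$, where $*$ is the adjoint with respect to $\eta$. Such series preserve the form
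\[
\omega(f,g)=\Res\,\eta(f(-z),g(z)),
\]
where $\Res$ is the coefficient of $z^{-1}$. Put
\[
H=V((z^{-1}))=H_+\oplus H_-,\qquad H_+=V[z],\quad H_-=z^{-1}V[[z^{-1}]],
\]
and write $f_\pm$ for the components of $f$. We identify $h\in H_-$ with the linear form $\omega(h,\cdot)$ on $H_+$.

Let $\C=dv^\al\,(e_\al\cdot)$. A \emph{calibration} of $F$ is a symplectic solution $S=S_v=1+S_1z^{-1}+\cdots$ of
\beq\label{cal}
z\,dS=\C S.
\eeq
We normalize the origin of the coordinates and the quadratic part of $F$ so that $S_1e=v$ and $S_1$ is the Hessian of $F$. In the notation of \cite{XZ} one has $S_pe_\al=\nabla\theta_{\al,p}$. The principal hierarchy is
\beq\label{ph}
\frac{\p v}{\p t^{\al,p}}=\p_x(S_{p+1}e_\al),\qquad \al=1,\dots,n,\ p\ge0 .
\eeq
We write $t=\sum t^{\al,p}e_\al z^p\in H_+$ and identify $\p_x$ with the derivative along $e$. Functions of $t$ are formal power series at a base point $t_*$.

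The two-point functions $\Omega_{\al,p;\beta,q}$ are the entries of the symmetric form $\Omega_v(t,t')=\omega([St]_+,St')$ on $H_+$. Equivalently,
\beq\label{graph}
T_v:=S^{-1}H_+=\{t+\Omega_v(t,\cdot)\mid t\in H_+\}.
\eeq
The genus zero free energy of a solution $v(t)$ of \eqref{ph} is defined, up to an affine function, by
\beq\label{f0}
d^2\F_0=\Omega_{v(t)} .
\eeq
Conversely, \eqref{f0} implies \eqref{ph}, because $\Omega_v(e_\beta,e_\al z^p)=\eta(e_\beta,S_{p+1}e_\al)$ and third derivatives are symmetric.

A solution is \emph{regular} if $v_x(t_*)$ is invertible in the algebra. The formulae
\beq\label{jets}
q_1=-v_x^{-1},\qquad q_{k+1}=v_x^{-1}\cdot\p_xq_k
\eeq
give a triangular bijection between regular jets $(v_x,v_{xx},\dots)$ at $v$ and series $q=\sum_{k\ge1}q_kz^k$ with $q_1$ invertible. Each jet at $t_*$ determines a unique formal solution of \eqref{ph}.

Next we recall Givental's action. For a symplectic power series $A=A_0+A_1z+\cdots$ put
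\begin{gather}
\Pi_A(z,\zeta)=\frac{1-A^{-1}(z)A(-\zeta)}{z+\zeta}=\sum_{k,l\ge0}\Pi_{kl}z^k\zeta^l,\nonumber\\
(A\star\A)(q)=\Big[\exp\Big(\frac{\ve^2}2\sum\Pi_{kl}^{\al\beta}\frac{\p^2}{\p q^\al_k\p q^\beta_l}\Big)\A\Big](A^{-1}q),\label{star}
\end{gather}
where an index is raised by $\eta$. Here $\A=\exp\sum_g\ve^{2g-2}\A_g$ is \emph{stable at $q_*$}: the $\A_g$ are formal series in $q-q_*$, and $\A_0$ has no terms of degree less than three. If $A$ is a polynomial, then each coefficient of $\log(A\star\A)$ is a finite sum over stable graphs, and $A\star\A$ is stable at $Aq_*$. For products of Witten--Kontsevich tau functions and $q_*\in zV[[z]]$, the same holds for every $A$ by dimension reasons. The identity $\Pi_{AB}=\Pi_B+B^{-1}(z)\,\Pi_A\,B(-\zeta)$ gives
\beq\label{group}
A\star(B\star\A)=(AB)\star\A .
\eeq

Assume now that $F$ is semisimple, with canonical coordinates $u=\mathrm{diag}(u_1,\dots,u_n)$. Fix a symplectic series $U=U_0+U_1z+\cdots$, with coefficients mapping Euclidean $\CC^n$ to $V$, such that
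\beq\label{U}
z\,dU=\C U-U\,du .
\eeq
The columns of $U_0$ are the normalized idempotents. For a Frobenius manifold there is, up to the signs of the columns, a unique such $U$ which is \emph{homogeneous}:
\beq\label{hom}
(z\p_z+\p_E)(U_0^{-1}U)=0 .
\eeq
The ancestor potential is $\A_v=U\star\prod_{i=1}^n\tau_{\rm WK}(q^i)$, where $\tau_{\rm WK}$ is the Witten--Kontsevich tau function in the variables $q_k=t_k-\delta_{k,1}$. By the dilaton equation it can be expanded at every $q_*\in zV[[z]]$ whose first coefficient is invertible, and it is stable there.

\begin{prop}[\cite{G1,DZ,BPS}]\label{giv}
There are functions $F_g(v,v_x,\dots,\p_x^{3g-2}v)$, $g\ge1$, independent of the calibration, with the following properties.

i) Let $v(t)$ be a regular solution of \eqref{ph}, and define its tau function by
\[
\log\tau=\ve^{-2}\F_0+\sum_{g\ge1}\ve^{2g-2}\F_g,\qquad \F_g=F_g(v(t),v_x(t),\dots).
\]
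Let $v=v(t_*)$, let $q_*$ be the series \eqref{jets} at $t_*$, and let $P$ be the second order Taylor polynomial of $\F_0$ at $t_*$. Then, up to a constant factor,
\beq\label{local}
\tau(t)=e^{P(t)/\ve^2}\,\A_v\big(q_*+[S_v(t-t_*)]_+\big).
\eeq

ii) In each order in $\ve$, the second derivatives of $\ve^2\log\tau$ are differential polynomials in $w^\al=\ve^2\eta^{\al\beta}\p_x\p_{t^{\beta,0}}\log\tau$. The resulting equations for $w$ form the topological deformation of \eqref{ph}.

iii) If $U$ is homogeneous, the $F_g$ are the free energies of Dubrovin and Zhang.
\end{prop}

Let us explain how i) is read off from \cite[Secs.~5--7]{G1}. Givental proves that, for a suitable function $c(v)$, the expression
\[
c(v)\,e^{\Omega_v(t,t)/2\ve^2}\A_v([S_vt]_+)
\]
does not depend on $v$. The identities expressing this are rational in $q_1$ and polynomial in $q_2,q_3,\dots$, so they hold whenever $q_1$ is invertible. Choose $v=v(t)$ so that $q=[S_vt]_+$ has no constant term. This is the hodograph solution of \eqref{ph}. Differentiating $q$ along $e$ and using \eqref{cal} gives \eqref{jets}, which defines the $F_g$ and proves \eqref{local} for this solution. Each Taylor coefficient of \eqref{local} is an identity among finitely many jet variables, and every finite regular jet occurs for the hodograph solution. Hence \eqref{local} holds for all regular solutions.

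From now on, a tau function of the topological deformation is a series $\tau$ as in i), considered up to a constant factor independent of $\ve$.

\section{Actions of the Schlesinger symmetries on the principal hierarchy}\label{s3}

The genus zero construction of this section is an instance of the loop group action of \cite{G2,CKS}. We give proofs because the matrix $R$ below is needed in all genera.

Choose the basis so that $\eta_{\al\beta}=\delta_{\al+\beta,n+1}$; the unit need not be a basis vector. A \emph{Schlesinger matrix} is a symplectic matrix of the form
\[
We_\al=\pm z^{-\lambda_\al}e_{\pi(\al)},\qquad \lambda_\al\in\mathbb Z,\quad \pi\ \mbox{a permutation}.
\]
Let $a_1,\dots,a_N$ be the vectors $e_\al z^p$ with $0\le p<\lambda_\al$. Denote the corresponding times by $y^1,\dots,y^N$ and the other times by $s$. Put
\[
\Omega_{ij}=\Omega_v(a_i,a_j),\qquad \Delta(v)=\det(\Omega_{ij}),\qquad(\Omega^{ij})=(\Omega_{ij})^{-1}.
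\]
Up to signs, $W$ permutes the pairs of conjugate basis vectors of $H$. The $a_i$ are exactly the basis vectors of $H_+$ that it sends into $H_-$. Therefore
\beq\label{opp}
W^{-1}H_-=\mathrm{span}(a_1,\dots,a_N)\oplus\{h\in H_-\mid\omega(h,a_i)=0\ \mbox{for all}\ i\}.
\eeq
If $f\in H$ has $f_+=(y,s)$ and $\xi_i=\omega(f,a_i)$, then the coordinates of $\hat t=(Wf)_+$ are $\xi$ and $s$, up to signs and order. We write $\hat t=(\xi,s)$. The momenta of $Wf$ conjugate to $\xi$ are $-y$, and those conjugate to $s$ are the same as for $f$.

\begin{lem}\label{birk}
A symplectic series $\hat S=1+O(z^{-1})$ such that
\beq\label{R}
R=\hat SWS^{-1}
\eeq
is a polynomial in $z$ exists if and only if $\Delta(v)\ne0$. It is then unique, it satisfies $\hat S^{-1}H_+=WT_v$, and with $\hat\C=R_0\C R_0^{-1}$ we have
\beq\label{dR}
z\,d\hat S=\hat\C\hat S,\qquad z\,dR=\hat\C R-R\,\C .
\eeq
\end{lem}

\begin{prf}
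A symplectic $R$ is a polynomial if and only if $RH_+=H_+$, that is, $\hat S^{-1}H_+=WT_v$. This forces the projection $WT_v\to H_+$ to be bijective, and it determines $\hat S^{-1}a$, for $a\in V$, as the preimage of $a$. By \eqref{graph} the projection is the map $t=(y,s)\mapsto(\Omega_v(t,a_i),s)$, which is bijective exactly when $\Delta\neq0$.

Let $\Delta\ne0$, and define $A=1+O(z^{-1})$ by the condition $AV\subset WT_v$. Since $WT_v$ is invariant under $z$, it contains $AH_+$. Both spaces are complementary to $H_-$, so they are equal. Since $WT_v$ is isotropic,
\[
\Res\,z^k\eta\big(a,A^*(-z)A(z)a'\big)=0\qquad(a,a'\in V,\ k\ge0).
\]
Thus $A$ is symplectic, and we take $\hat S=A^{-1}$. Finally, \eqref{cal} and \eqref{R} give
\[
z\,d\hat S\,\hat S^{-1}=z\,dR\,R^{-1}+R\,\C R^{-1}.
\]
The left side has no positive powers of $z$ and the right side has no negative ones. Hence both equal $R_0\C R_0^{-1}$.
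\end{prf}

\begin{prop}\label{zero}
Let $\Delta\ne0$, and let $\hat e\in V$ be a constant vector such that $b=R_0^{-1}\hat e$ is invertible in the algebra.

i) The components of $\hat v=\hat S_1\hat e$ are local coordinates, and $\hat S_1$ is the Hessian of a solution $\hat F(\hat v)$ of the WDVV equations with unit $\hat e$ and calibration $\hat S$. It defines the same product of vector fields as $F$, and the metric $\hat\eta(X,Y)=\eta(b\cdot X,b\cdot Y)$.

ii) The reciprocal transformation $d\xi_i=\Omega_v(a_i,dt)$ takes solutions of \eqref{ph} to solutions of the principal hierarchy of $\hat F$, with
\beq\label{leg0}
\hat\F_0(\xi,s)=\F_0(y,s)-\xi_iy^i,\qquad \xi_i=\p\F_0/\p y^i .
\eeq
\end{prop}

\begin{prf}
By \eqref{dR} we have $d\hat S_1=\hat\C$. Hence $d\hat v(X)=R_0(b\cdot X)$, which is an isomorphism, and $\hat\C(X)\,d\hat v(Y)=d\hat v(X\cdot Y)$. Since $R_0$ is orthogonal, the derivative of $\eta(\hat S_1\cdot,\cdot)$ in the coordinates $\hat v$ is the totally symmetric tensor $\eta(X\cdot Y,b^2\cdot Z)$. This proves i).

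By the description of $Wf$ given above, \eqref{leg0} says that the graph of $d\hat\F_0$ is the image under $W$ of the graph of $d\F_0$. The tangent spaces of the latter are $T_{v(t)}$, so those of the former are $WT_{v(t)}=\hat S^{-1}H_+$. This is \eqref{f0} for $\hat F$.
\end{prf}

We call $\hat F$ the \emph{Schlesinger transform} of $F$ by $(W,\hat e)$. The choice $W=1$, $\hat e=e_\kappa$ gives the type-1 symmetries. In the semisimple case, \eqref{dR} shows that
\beq\label{Uhat}
\hat U=RU
\eeq
solves \eqref{U} for $\hat F$, and we use it to define the topological deformation for $\hat F$. In Secs.~\ref{s5} and \ref{s6} we check that it is the homogeneous solution for the Frobenius manifolds considered there.

\section{Actions of the Schlesinger symmetries on the topological deformation}\label{s4}

All integrals are formal Gaussian integrals. Let $\vp=\sum_g\ve^{2g}\vp_g$ be a formal series in $y$ and in some parameters, such that at the base point $\vp_0$ has a nondegenerate critical point in $y$. Write $\vp=Q+r$, where $Q$ is quadratic in $y$ and $r|_{\ve=0}$ vanishes to third order at the base point. If $Q$ has the Hessian $(Q_{ij})$, with inverse $(Q^{ij})$, and the critical point $y_c$, then
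\beq\label{wick}
\int e^{\vp/\ve^2}d^Ny=\det(Q_{ij})^{-1/2}\Big[e^{Q/\ve^2}\exp\Big(-\frac{\ve^2}2Q^{ij}\p_{y^i}\p_{y^j}\Big)e^{r/\ve^2}\Big]_{y=y_c}.
\eeq
We use the standard properties of this stationary phase expansion \cite{Et}. It does not depend on the splitting $\vp=Q+r$, and it obeys Fubini's theorem. Its logarithm is a sum over connected graphs, whose leading term is $\ve^{-2}$ times the critical value of $\vp_0$.

The next two lemmas do not require semisimplicity. In them $S,\hat S,R$ are evaluated at a fixed point $v$ with $\Delta(v)\ne0$.

\begin{lem}\label{propagator}
Let $\sigma_i=[Sa_i]_+$. Then in $H_+\otimes H_+$ we have
\[
\Pi_R=-\Omega^{ij}\,\sigma_i\otimes\sigma_j .
\]
\end{lem}

\begin{prf}
It is enough to compare the contractions of the two sides with an arbitrary $h\in H_-$ in the second factor. Expanding in $z/\zeta$, we find that the left side gives
\[
\Res_\zeta\Pi_R(z,\zeta)h(-\zeta)=\Res_\zeta\frac{1-R^{-1}(z)R(\zeta)}{\zeta-z}\,h(\zeta)=-R^{-1}[Rh]_+ .
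\]
This is the component $m_+$ of the vector
\[
m=h-R^{-1}[Rh]_+=R^{-1}[Rh]_-\in R^{-1}H_-=SW^{-1}H_- .
\]
By \eqref{opp} we can write $m=S(c^ia_i+h')$, with $h'\in H_-$ and $\omega(h',a_j)=0$ for all $j$. Then $m_+=c^i\sigma_i$. By \eqref{graph} we have $S^{-1}\sigma_j=a_j+\Omega_v(a_j,\cdot)$, so
\[
\omega(h,\sigma_j)=\omega(m,\sigma_j)=\omega(c^ia_i+h',S^{-1}\sigma_j)=-c^i\Omega_{ij}.
\]
Thus $m_+=-\Omega^{ij}\omega(h,\sigma_j)\,\sigma_i$, which is the contraction of the right side.
\end{prf}

\begin{lem}\label{key}
Let $\A$ be stable at $q_*$, let $P$ be a quadratic function on $H_+$ with Hessian $\Omega_v$, and let
\[
\tau(t)=e^{P(t)/\ve^2}\A\big(q_*+[S(t-t_*)]_+\big).
\]
Then the transform \eqref{fourier}, expanded at $\hat t_*=(\p_yP(t_*),s_*)$, is
\[
\hat\tau(\hat t)=\Delta(v)^{-1/2}\,e^{\hat P(\hat t)/\ve^2}\,(R\star\A)\big(Rq_*+[\hat S(\hat t-\hat t_*)]_+\big),
\]
where $\hat P$ is quadratic and its Hessian is the form $\hat\Omega$ defined by $\hat S$.
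\end{lem}

\begin{prf}
Apply \eqref{wick} with $Q=P-\xi_iy^i$, and let $t_c=(y_c,s)$. The critical value $\hat P$ is the Legendre transform of $P$. As in Proposition \ref{zero}, its Hessian is $\hat\Omega$. The operator $\p_{y^i}$ acts on $\A$ as the derivative along $\sigma_i$. So by Lemma \ref{propagator} the exponential operator in \eqref{wick} is the one in \eqref{star} for $A=R$, and
\[
\hat\tau=\Delta^{-1/2}e^{\hat P/\ve^2}\,(R\star\A)\big(Rq_*+R[S(t_c-t_*)]_+\big).
\]
Let $f\in T_v$ be the vector with $f_+=t_c-t_*$. The critical point equation says that $(Wf)_+=\hat t-\hat t_*$. Both $Sf$ and $\hat SWf$ lie in $H_+$, and both $S$ and $\hat S$ preserve $H_-$. Hence
\[
R[S(t_c-t_*)]_+=RSf=\hat SWf=[\hat S(\hat t-\hat t_*)]_+ ,
\]
which gives the stated formula.
\end{prf}

\begin{thm}\label{main}
Let $F$ be a calibrated semisimple solution of the WDVV equations and let $\hat F$ be a Schlesinger transform of it. On the domain where $\Delta\neq0$ and $b$ is invertible, the Fourier transform \eqref{fourier} is a bijection between the tau functions of the topological deformations defined by $U$ and by $\hat U=RU$.
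\end{thm}

\begin{prf}
Write $\tau$ in the form \eqref{local}. By \eqref{group} and \eqref{Uhat} we have $R\star\A_v=\hat\A_{\hat v}$. So Lemma \ref{key} gives, up to a constant factor,
\[
\hat\tau(\hat t)=e^{\hat P(\hat t)/\ve^2}\hat\A_{\hat v}\big(\hat q_*+[\hat S(\hat t-\hat t_*)]_+\big),\qquad\hat q_*=Rq_*\in zV[[z]] .
\]
The first coefficient of $\hat q_*$ is $R_0q_1=d\hat v(b^{-1}\cdot q_1)$, which is invertible. Hence $\hat q_*$ is the jet at $\hat t_*$ of a regular solution of the principal hierarchy of $\hat F$. Choose the affine part of its genus zero free energy so that its second order Taylor polynomial is $\hat P$. By Proposition \ref{giv} applied to $\hat F$, its tau function is $\hat\tau$.

The solution $F$ is in turn the Schlesinger transform of $\hat F$ by $(W^{-1},e)$, and the corresponding integral is inverse to \eqref{fourier}:
\beq\label{inverse}
\tau(y,s)=\int e^{\xi_iy^i/\ve^2}\,\hat\tau(\xi,s)\,d^N\xi .
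\eeq
To see this, consider the double integral of $e^{\xi_i(y^i-y'^i)/\ve^2}\tau(y',s)$ over $(y',\xi)$. Its critical point has $y'=y$. The Hessian has determinant $\pm1$, and the $y'y'$ block of its inverse is zero. Since the remainder $r$ does not involve $\xi$, the operator in \eqref{wick} acts trivially, and the integral equals $\tau(y,s)$ up to a constant factor.
\end{prf}

Expanding \eqref{fourier} at the critical point $\xi=\p_y\F_0$, we recover \eqref{leg0} in genus zero. In higher genera we obtain
\beq\label{Fg}
\hat F_1=F_1-\tfrac12\log\Delta+\mathrm{const},\qquad
\hat F_g=\sum_\Gamma\frac{\mathrm{wt}(\Gamma)}{|\Aut\Gamma|}\quad(g\ge2).
\eeq
The sum runs over stable graphs of genus $g$ without legs. A vertex of genus $g'$ and valency $k$ carries the tensor $\p_y^k\F_{g'}$, and an edge carries $-\Omega^{ij}$.

Since $F_1=\frac1{24}\log\det(v_x\cdot)+G$ and $\hat v_{\hat x}=d\hat v(b\cdot v_x)$, the G-functions satisfy
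\[
\hat G=G-\tfrac12\log\Delta-\tfrac1{24}\log\det(b\,\cdot)+\mathrm{const}.
\]
For the symmetries of types 1 and 2 this is the result of Strachan \cite{St}. It is also in line with the determinantal formulae for isomonodromic tau functions in \cite{JM}.

We now turn to the deformed hierarchies. Put $\vp=\ve^2\log\tau$ and $\hat\vp=\ve^2\log\hat\tau$. The reciprocal transformation of the deformed hierarchy is given by the Legendre transform of the full free energy,
\beq\label{leg}
\tilde\vp(\xi,s)=\vp(y,s)-\xi_iy^i,\qquad\xi_i=\p\vp/\p y^i .
\eeq
Its unknowns are $\tilde w^\al=\eta^{\al\beta}\p_{\hat x}\p_{\hat t^{\beta,0}}\tilde\vp$. They are rational in the second derivatives of $\vp$, so they are differential polynomials in $w$ with leading term $\hat v^\al(w)$.

A \emph{bridge} of a connected graph is an edge whose removal disconnects it. Let $\mathcal B_g$ be the finite set of connected graphs without bridges that have first Betti number $g$ and all valencies at least three. Loops and multiple edges are allowed. For such a graph, let $\Gamma(\hat\vp)$ be the contraction of the tensors $\p_\xi^k\hat\vp$ at its $k$-valent vertices with $-(\p_\xi^2\hat\vp)^{-1}$ on its edges. Define
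\beq\label{G}
\G=-\frac12\log\det\p_\xi^2\hat\vp+\sum_{g\ge2}\ve^{2g-2}\G_g,\qquad
\G_g=\sum_{\Gamma\in\mathcal B_g}\frac{\Gamma(\hat\vp)}{|\Aut\Gamma|}.
\eeq

\begin{thm}\label{miura}
Up to an additive constant, $\tilde\vp=\hat\vp+\ve^2\G$. Consequently the reciprocal transform of the deformed hierarchy of $F$ is related to the deformed hierarchy of $\hat F$ by the Miura type transformation
\beq\label{mi}
\tilde w^\al=\hat w^\al+\ve^2\eta^{\al\beta}\p_{\hat x}\p_{\hat t^{\beta,0}}\G .
\eeq
\end{thm}

\begin{prf}
By \eqref{inverse} and \eqref{leg}, $\tilde\vp$ is the effective action of $\hat\vp$, and we follow the classical computation of the latter \cite{Ja}. Put $B=\hat\vp+\ve^2\G$ and $y=-\p_\xi B(\xi)$, and expand the integrand of \eqref{inverse} around $\xi$. The linear term of its phase has the coefficient
\[
\ell=y+\p_\xi\hat\vp=-\ve^2\p_\xi\G .
\]
We include this term in the remainder $r$ of \eqref{wick}, and obtain
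\beq\label{all}
\vp(y)=\hat\vp(\xi)+\xi_iy^i-\frac{\ve^2}2\log\det\p^2_\xi\hat\vp+\sum_\Gamma\ve^{2b_1(\Gamma)}\frac{\Gamma(\hat\vp)}{|\Aut\Gamma|}.
\eeq
Here $\Gamma$ runs over connected graphs whose vertices either have valency at least three, or are univalent and carry $\ell$. The sum is finite in each order, because $\ell=O(\ve^2)$.

Cutting all the bridges of $\Gamma$ presents it as a tree of blocks without bridges. So the sum in \eqref{all} is a sum over trees, where a $k$-valent vertex carries the total weight of the blocks with $k$ legs.

For $k=1$ this total weight is $\ell+\ve^2\p_\xi\G$. Indeed, differentiating a vertex of a graph in $\mathcal B_g$ attaches a leg to it, and differentiating an edge inserts a trivalent vertex with a leg. This produces all the one-legged blocks with $b_1\ge2$. The only such block with $b_1=1$ is the derivative of the logarithm in \eqref{G}, and the only one with $b_1=0$ is $\ell$.

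By our choice of $y$ this weight is zero. Every tree with an edge has a leaf, so only graphs without bridges contribute to \eqref{all}. Thus $\vp(y)=B(\xi)+\xi_iy^i$ when $y=-\p_\xi B$. Differentiation gives $\p_y\vp=\xi$, and so $B=\tilde\vp$.

Finally, by Proposition \ref{giv} ii) the entries of $\p_\xi^2\hat\vp$ and all their time derivatives are differential polynomials in $\hat w$. The leading term $-(\Omega^{ij})$ of this matrix is invertible. Hence \eqref{mi} is of Miura type.
\end{prf}

\section{Actions of the type-2 symmetry}\label{s5}

In this section $e=\hat e=e_1$, $n\geq2$, and
\beq\label{W2}
We_1=z^{-1}e_n,\qquad We_i=e_i\quad(1<i<n),\qquad We_n=-ze_1 .
\eeq
Then $N=1$, $y=x$, $\xi=\hat t^{1,0}=\hat x$ and $\Delta=\eta(e,S_1e)=v^n$. The other times are related by
\beq\label{times}
\hat t^{1,p+1}=-t^{n,p},\qquad\hat t^{i,p}=t^{i,p},\qquad\hat t^{n,p}=t^{1,p+1}\qquad(p\ge0).
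\eeq
So \eqref{leg0} is the transformation of \cite{LXZ}, and $\hat S$ is the calibration used there. Let $J$ be the operator $Ja=\eta(e,a)\,e$. It is the nilpotent matrix that appears in \cite{DSS}.

\begin{lem}\label{type2}
i) The Schlesinger transform defined by \eqref{W2} is the inversion \eqref{inv}, up to quadratic terms in $\hat F$. Moreover
\beq\label{R2}
R=R_0\Big(1-\frac z{v^n}J\Big),\qquad R(z)e=v^ne .
\eeq
ii) Let $F$ define a Frobenius manifold with $\p_Ev^n=(1-d)v^n$. Then $E$ is an Euler vector field for $\hat F$. If $F$ is semisimple and $U$ is homogeneous, then $RU$ is homogeneous.
\end{lem}

\begin{prf}
Write $W=-zJ+W_0+O(z^{-1})$. Taking the polynomial part of \eqref{R} gives $R=R_0-zJ$ with $R_0=W_0-\hat S_1J+JS_1$. Since $S_1e=v$ and $\hat S_1e=\hat v$, this means
\[
R_0e_1=v^ne_1,\qquad R_0e_i=e_i+v^{n+1-i}e_1,\qquad R_0e_n=v^1e_1-\hat v ,
\]
and \eqref{R2} follows. The equations $\eta(R_0e_n,R_0e_\al)=\delta_{\al,1}$, taken for $\al=1$, then $1<\al<n$, and then $\al=n$, give the coordinates \eqref{inv}. Since $b=e/v^n$, the tensor of third derivatives of $\hat F$ is $(v^n)^{-2}$ times that of $F$. The function \eqref{inv} has the same property \cite[Appendix B]{D1}. This proves i).

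Under the assumption of ii), the product is unchanged and $\hat\eta=(v^n)^{-2}\eta$ is homogeneous of degree $d$. So $E$ is an Euler vector field of charge $2-d$. Let $\chi=U_0^{-1}e$. Then $\chi_i^2=\eta(\p_{u_i},\p_{u_i})$, so $\p_E\chi=-\frac d2\chi$. By \eqref{R2},
\[
\hat U_0^{-1}\hat U=\Big(1-\frac{z\,\chi\chi^T}{v^n}\Big)U_0^{-1}U .
\]
The term $z\chi\chi^T/v^n$ has degree $1-d-(1-d)=0$, so $\hat U$ satisfies \eqref{hom}.
\end{prf}

The condition on $\p_Ev^n$ holds in the setting of \cite{XZ,LXZ}, where $E$ is linear. The next theorem therefore contains the conjecture of \cite{LXZ}.

\begin{thm}\label{lxz}
Let $F$ define a semisimple Frobenius manifold with $\p_Ev^n=(1-d)v^n$, and let $\hat F$ be its inversion. Under \eqref{times}, the tau functions of their topological deformations are related by
\beq\label{fx}
\hat\tau(\hat t)=\int e^{-x\hat x/\ve^2}\,\tau(t)\,dx .
\eeq
Put $\hat x=\ve^2\p_x\log\tau$ and $\rho_k=\p_{\hat x}^k\hat w^n$. Then, up to an additive constant,
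\beq\label{conj}
\log\tau-x\,\p_x\log\tau-\log\hat\tau=\G=-\frac12\log\rho_0+\sum_{g\ge2}\ve^{2g-2}\G_g ,
\eeq
where
\beq\label{Gg}
\G_g=\sum_{\Gamma\in\mathcal B_g}\frac{(-\rho_0)^{-\#\mathrm{edges}(\Gamma)}}{|\Aut\Gamma|}\prod_{\mathrm{vertices}\ \nu}\rho_{\mathrm{val}(\nu)-2}.
\eeq
In particular, $\G_g$ is a differential polynomial in $\hat w^n$ of degree $2g-2$ that does not depend on $F$. The Miura type transformation relating the two hierarchies is
\beq\label{mi2}
\tilde w^\al=\hat w^\al+\ve^2\p_{\hat x}\sum_{k\ge0}\frac{\p\G}{\p\rho_k}\,\p_{\hat x}^{k+1}\hat w^\al .
\eeq
\end{thm}

\begin{prf}
Formula \eqref{fx} follows from Theorem \ref{main} and Lemma \ref{type2}. Since $\p_{\hat x}^{k+2}\hat\vp=\rho_k$, Theorem \ref{miura} gives \eqref{conj} and \eqref{Gg}. Each term of \eqref{Gg} has degree $\sum_\nu(\mathrm{val}(\nu)-2)=2g-2$. Formula \eqref{mi2} follows from \eqref{mi} and the identity $\eta^{\al\beta}\p_{\hat t^{\beta,0}}\hat w^n=\p_{\hat x}\hat w^\al$.
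\end{prf}

The sets $\mathcal B_2$ and $\mathcal B_3$ consist of two and eight graphs, which give
\[
\G_2=\frac{\rho_2}{8\rho_0^2}-\frac{\rho_1^2}{12\rho_0^3},\qquad
\G_3=-\frac{\rho_4}{48\rho_0^3}+\frac{\rho_1\rho_3+\rho_2^2}{12\rho_0^4}-\frac{\rho_1^2\rho_2}{4\rho_0^5}+\frac{5\rho_1^4}{48\rho_0^6}.
\]
To order $\ve^2$, \eqref{mi2} is inverse to the transformation computed at the end of \cite{XZ}. For $\al=n$ it involves only $\hat w^n$, so $\G$ is also universal when it is expressed through $\tilde w^n$.

We now drop semisimplicity and homogeneity. Let $\Lambda=(\Lambda_{g,k})$ be a cohomological field theory (CohFT) on $(V,\eta)$ with flat unit $e$, in the sense of \cite{PPZ}. We regard its genus zero potential $F$ as a formal series at a point $v$ with $v^n\ne0$, and we fix a calibration. Put
\[
Z_\Lambda(f)=\exp\sum_{2g-2+k>0}\frac{\ve^{2g-2}}{k!}\int_{\overline{\mathcal M}_{g,k}}\Lambda_{g,k}\big(f(\psi_1),\dots,f(\psi_k)\big),
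\]
and let $\Lambda^\kappa_{g,k}=\kappa^{2-2g-k}\Lambda_{g,k}$ for $\kappa\neq0$. By the dilaton equation, the ancestor potential $\A_\Lambda(q)=Z_\Lambda(q+ze)$ satisfies
\beq\label{dil}
\A_\Lambda(-\kappa ze+f)=Z_{\Lambda^\kappa}(f)
\eeq
up to a constant factor. It is therefore defined and stable at every $q_*=-\kappa ze+O(z^2)$.

By the \emph{tau functions of $\Lambda$} we mean the series \eqref{local} with $\A_v=\A_\Lambda$ and with such $q_*$. They arise from the usual partition function by shifts of the times, a change of calibration, and a choice of the affine part of $\F_0$. Their genus zero parts satisfy \eqref{f0}.

Let $R$ be given by \eqref{R2} at the point $v$, and define
\beq\label{Lhat}
\hat\Lambda_{g,k}(\gamma_1,\dots,\gamma_k)=(v^n)^{2g-2+k}\sum_\Gamma\frac{(-v^n)^{-\#\mathrm{edges}(\Gamma)}}{|\Aut\Gamma|}\,\iota_{\Gamma*}\prod_\nu\Lambda_{g(\nu),\mathrm{val}(\nu)} .
\eeq
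The sum runs over stable graphs of genus $g$ with $k$ legs, and $\iota_\Gamma$ is the gluing map. The unit $e$ is inserted at both ends of each edge, and $R^{-1}(\psi_j)\gamma_j$ is inserted at the $j$-th leg.

\begin{thm}\label{cohft}
The classes $\hat\Lambda$ form a CohFT with flat unit $e$, whose potential is the inversion $\hat F$ at the point $\hat v$. The transform \eqref{fx} takes tau functions of $\Lambda$ to tau functions of $\hat\Lambda$, and \eqref{conj}--\eqref{mi2} hold for them.
\end{thm}

\begin{prf}
Let $R\Lambda$ denote the action of $R$ on CohFTs without the translation term \cite[Sec.~2]{PPZ}. It is the sum over stable graphs with $R^{-1}$ on the legs and $\Pi_R$ on the edges, so $Z_{R\Lambda}=R\star Z_\Lambda$. Here $\Pi_R=-e\otimes e/v^n$, so \eqref{Lhat} says that $R\Lambda=\hat\Lambda^{v^n}$.

The factor $1-zJ/v^n$ of $R$ fixes $e$. Its translation term therefore vanishes, and its action preserves the flat unit \cite[Sec.~2]{PPZ}. The isometry $R_0$ takes $e$ to $v^ne$. Hence $R\Lambda$ has the flat unit $v^ne$, and $\hat\Lambda$ has the flat unit $e$.

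The number $2-2g-k$ is additive over the vertices of a stable graph, so $R(\Lambda^\kappa)=\hat\Lambda^{\kappa v^n}$. We also have $R(-\kappa ze)=-\kappa v^nze$. By \eqref{dil} it follows that $R\star\A_\Lambda=\A_{\hat\Lambda}$ at $Rq_*$, up to a constant factor. Lemma \ref{key} now shows that \eqref{fx} is a tau function of $\hat\Lambda$.

Its genus zero part satisfies \eqref{f0} for the potential of $\hat\Lambda$, and also for $\hat F$ by Proposition \ref{zero}. The free energy of a regular solution determines the Hessian of the potential, because
\[
\eta(v,e_\al)=\p_x\p_{t^{\al,0}}\F_0,\qquad\p_\al\p_\beta F(v)=\p_{t^{\al,0}}\p_{t^{\beta,0}}\F_0,
\]
and the map $(t^{1,0},\dots,t^{n,0})\mapsto v$ has the invertible Jacobian $v_x\cdot$. So the two potentials agree, which recovers the genus zero theorem of \cite{DSS}. Finally, the derivation of \eqref{conj}--\eqref{mi2} used only \eqref{fx}.
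\end{prf}

\section{Tau functions of Frobenius manifolds with the same Stokes matrix}\label{s6}

We first show that, up to changes of calibration and of flat coordinates, the Schlesinger matrices exhaust the loop group. This is a form of the Cartan decomposition.

\begin{lem}\label{cartan}
Every symplectic $W\in\mathrm{End}(V)((z^{-1}))$ can be written as $K_1DK_2$, where $D$ is a diagonal Schlesinger matrix and $K_1,K_2\in\mathrm{End}(V)[[z^{-1}]]$ are symplectic.
\end{lem}

\begin{prf}
Let $\OO=\CC[[z^{-1}]]$ and $\langle f,g\rangle=\eta(f(-z),g(z))$. Note that $\langle f,f\rangle$ is even in $z$. The lattices $L=V\otimes\OO$ and $L'=W^{-1}L$ are self-dual. We show, by induction on the rank, that for any two self-dual lattices there is a basis $f_\al$ of $L$ with Gram matrix $\delta_{\al+\beta,n+1}$ such that the vectors $z^{\lambda_\al}f_\al$ form a basis of $L'$, where $\lambda_{n+1-\al}=-\lambda_\al$.

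If $L'\subset L$, then $L'=L$ by duality. Even units of $\OO$ have even square roots, so the Gram--Schmidt process gives an orthonormal basis. A constant change of it gives the required basis.

Otherwise, let $m\ge1$ be minimal with $L'\subset z^mL$. By duality $z^{-m}L\subset L'$. Choose $f\in L\setminus z^{-1}L$ with $z^mf\in L'$, and choose $g\in L$ with $\langle f,g\rangle=1$. Then $\langle f,f\rangle\in z^{-2m}\OO$, so the equation
\[
\langle f,f\rangle+2c+c^2\langle g,g\rangle=0
\]
has an even solution $c\in z^{-2m}\OO$. Replace $f$ by $f+cg$, and rescale $g$ by a unit to restore $\langle f,g\rangle=1$. Then replace $g$ by $g-\frac12\langle g,g\rangle f$.

Now $f$ and $g$ are isotropic, and $z^mf,z^{-m}g\in L'$. These two pairs span unimodular sublattices of $L$ and $L'$, which split off orthogonally. The complements are self-dual lattices in the same space $\{f,g\}^\perp$, so the induction applies.

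Define $K_2f_\al=e_\al$ and $De_\al=\pm z^{-\lambda_\al}e_\al$, with signs that make $D$ symplectic. Then $DK_2L'=L=WL'$. Hence $K_1=W(DK_2)^{-1}$ preserves $L$.
\end{prf}

We recall the definition of the Stokes matrix \cite{D1,D2}; our $z$ is the inverse of the variable used there. On a Frobenius manifold, take the eigenvalues of $E\cdot$ as the canonical coordinates, and assume that they are pairwise distinct. For homogeneous $U$, the matrix $Ue^{u/z}$ is a formal solution of
\beq\label{ode}
z\p_zY+\big(z^{-1}E\cdot{}+\mu\big)Y=0,\qquad\mu=1-\tfrac d2-\nabla E .
\eeq
This equation is Fuchsian at $z=\infty$. An admissible line determines two sectors covering $\CC^*$, and unique solutions $Y_{\rm l},Y_{\rm r}$ that are asymptotic to $Ue^{u/z}$ in these sectors as $z\to0$. On the two overlaps one has $Y_{\rm l}=Y_{\rm r}\Sigma$ and $Y_{\rm l}=Y_{\rm r}\Sigma^T$. The Stokes matrix $\Sigma$ is locally constant in $u$.

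We say that two germs of Frobenius manifolds at the same $u$ have the same Stokes matrix if $\hat\Sigma=\Sigma$ for one admissible line and some choice of signs of the normalized idempotents. The connection between this condition and Schlesinger transformations in genus zero goes back to \cite{JM,D2}.

\begin{thm}\label{stokes}
Let $F$ and $\hat F$ define germs of semisimple Frobenius manifolds with the same Stokes matrix. Then flat coordinates and calibrations can be chosen so that $\hat F$ is a Schlesinger transform of $F$ and the homogeneous solutions satisfy $\hat U=RU$. Consequently their tau functions are related by \eqref{fourier}, their Dubrovin--Zhang free energies by \eqref{Fg}, and their deformed hierarchies by \eqref{leg} and \eqref{mi}.
\end{thm}

\begin{prf}
Identify the two germs by means of $u$, and identify their spaces of flat vector fields by an isometry. Since $\hat\Sigma=\Sigma$, the matrices $\hat Y_{\rm l}Y_{\rm l}^{-1}$ and $\hat Y_{\rm r}Y_{\rm r}^{-1}$ agree on both overlaps. They define a holomorphic function $R$ on $\CC^*$. It is asymptotic to $\hat UU^{-1}$ as $z\to0$, so it is holomorphic at $0$. It has polynomial growth at the Fuchsian point $\infty$. Hence $R=\hat UU^{-1}$ is a symplectic polynomial.

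By \eqref{U} we have $z\,dR=\hat\C R-R\,\C$. For any calibrations $S$ and $\hat S$, equation \eqref{cal} then shows that the symplectic matrix $W=\hat S^{-1}RS$ does not depend on $u$. Write $W=K_1DK_2$ as in Lemma \ref{cartan}, and let $k_i=K_i(\infty)$. The series
\[
S'=k_2SK_2^{-1},\qquad\hat S'=k_1^{-1}\hat SK_1
\]
are calibrations in the flat frames obtained by applying the isometries $k_2$ and $k_1^{-1}$. In these frames $\hat UU^{-1}$ becomes
\[
R'=k_1^{-1}Rk_2^{-1}=\hat S'DS'^{-1}.
\]
By Lemma \ref{birk} we have $\Delta\ne0$, and $\hat S'$ is the series constructed there from $S'$ and $D$. Let $\hat e$ be the unit of $\hat F$ and $b=R_0'^{-1}\hat e$. Then $d\hat v(X)=R_0'(b\cdot X)$, so $b$ is invertible. Thus $\hat F$ is the Schlesinger transform of $F$ by $(D,\hat e)$, and Theorems \ref{main} and \ref{miura} apply.
\end{prf}

We do not claim that these calibrations are quasi-homogeneous. A change of calibration leaves the $F_g$ unchanged. It acts on $\tau$ by a triangular linear change of the times and by the exponential of a quadratic form.

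As an example, take $n=2$ and $F=\frac12(v^1)^2v^2+(v^2)^{(3-d)/(1-d)}$, with the usual logarithmic or exponential modifications for $d=-1,1,3$. The off-diagonal entry of $\Sigma$ is $\pm2\sin(\pi d/2)$ \cite{D1}. So all the charges in a set $\pm d_0+2\mathbb Z$ have tau functions related by \eqref{fourier}, up to calibration. For even $d$ these are Fourier transforms of products of two KdV tau functions. For odd $d$ they are Fourier transforms of tau functions of the extended Toda hierarchy.

\section{Conclusion}\label{s7}

The Legendre transformation of \cite{XZ} is the classical limit of a Fourier transform, and the Miura type transformation of \cite{LXZ} is the loop correction to this limit. The same rule governs all Schlesinger symmetries. It shows that the Stokes matrix determines the topological deformation up to calibration and a finite-dimensional integral.

Two questions are not answered here. First, all our integrals are formal, and we do not know for which tau functions \eqref{fourier} can be realized by a convergent contour integral. Second, without semisimplicity we have treated only the inversion. Lemma \ref{key} holds for every Schlesinger matrix, but in general $R(z)e$ is not proportional to $\hat e$. To restore a flat unit one would have to continue the ancestor potential of a non-semisimple theory in $q_1$ away from the line $\CC e$.

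\end{document}
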